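\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\CI}{\mathrm{CI}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}

\title{The efficiency bound for Neymanian inference in randomized experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neyman's confidence interval combines a linear estimator, a conservative variance estimator, and a normal quantile. For complex designs, many conservative variance estimators are available, but their known optimality properties only compare quadratic forms for a fixed point estimator. We determine how short a design-based confidence interval of any form can be. Coverage is required for every fixed table of potential outcomes with bounded fourth moments, and length is evaluated at populations with given first and second moments, among which the Gaussian is least favorable. The optimal squared standard error is a Cram\'er--Rao bound minus the value of a semidefinite program. The underlying lower bound holds in finite samples for every design. For designs with bounded dependence, including experiments with network interference, we construct an interval of Neyman's form that attains it asymptotically and adapts to an unknown outcome covariance. Thus Neyman's approach is efficient among all valid procedures, and the bound gives the exact amount of conservativeness that a design forces. The efficient interval need not use the Horvitz--Thompson estimator, nor the variance estimator with the smallest expectation.
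\end{abstract}

\section{Introduction}

\subsection{Design-based inference in complex experiments}

Design-based inference holds the potential outcomes fixed and derives its probability statements from the assignment mechanism. Its standard confidence interval goes back to Neyman \cite{neyman}: estimate the average effect with a linear statistic, estimate an upper bound on the variance of that statistic, and apply a normal approximation. An upper bound is needed because the variance involves products of potential outcomes that are never observed together.

Under complete randomization, these products pair the two outcomes of a single unit. In more complex experiments, and especially under interference, many more products are unobservable and many bounds are possible. Chattopadhyay and Imbens \cite{ci} develop two ways of carrying Neyman's variance estimator over to general designs. They leave open which variance estimators are optimal, when they are consistent, and how to bring in covariates.

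A more basic question lies behind these three. In a given design, how short can a valid confidence interval be? Without an answer, we cannot tell whether a large standard error is forced by the design or is a defect of the method. Nor can we tell whether some procedure unlike Neyman's would do better.

\subsection{Contribution and outline}

We answer this question with an efficiency bound. Coverage is design-based throughout. A working model for the potential outcomes, with covariance matrix $K$, serves only to specify where an interval should be short.

First, we solve the problem of optimal variance estimation in expectation, for an arbitrary design. Among all unbiased point estimators and all conservative variance estimators, nonlinear ones included, a linear--quadratic pair has the smallest expected variance estimate under a Gaussian working model (Theorem \ref{thm:finite}).

Second, we prove a lower bound on the length of every valid confidence set (Theorem \ref{thm:lower}). The bound comes from a search over all values of the unobservable covariances. The search allows covariance matrices with a bounded amount of negative spectrum, because the data cannot reliably detect the perturbation that repairs them. As a result, the bound for confidence intervals can be strictly larger than the optimum in expectation.

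Third, we show that this bound is attained, with its exact constant, whenever the exposures have a dependency graph of bounded degree (Theorems \ref{thm:upper} and \ref{thm:adapt}). This covers Bernoulli, matched-pair, finely stratified, and small-cluster designs, with or without interference on a network of bounded degree. The efficient interval uses a covariate-adjusted linear estimator and a quadratic variance estimator that is consistent for its bound.

The closest earlier work is that of Harshaw, Middleton and S\"avje \cite{hms}. For a fixed linear estimator, they choose a quadratic variance bound by convex optimization and characterize the admissible quadratic bounds. Our program for the variance bound is of their type. Klosin and Roth \cite{kr} give an explicit generalization of Neyman's estimator, and prove that it is admissible among quadratic forms and consistent under suitable conditions. Other constructions appear in \cite{as,mdr,pw}. None of these results compares a procedure with all valid confidence intervals. Our contribution is that comparison, and the proof that the lower and upper bounds meet.

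Scoring a design-based procedure under a working model is an idea from survey sampling \cite{gj}, and linear unbiased estimators that are optimal in this sense were studied under interference by Sussman and Airoldi \cite{sa}. Minimax results for point estimation are given in \cite{sandoval,ka}. Aronow, Green and Lee \cite{agl} sharpen Neyman's bound under complete randomization by using the shapes of the outcome distributions, and Brennan et al.\ \cite{brennan} extend this idea numerically. Such refinements give no gain at Gaussian populations, as our lower bound shows, but they can help elsewhere. The use of contiguous alternatives follows the classical efficiency theory of H\'ajek and Le Cam \cite{vdv}.

Section \ref{sec:setup} gives the setup. Section \ref{sec:formal} defines the bound and treats variance estimation in finite samples. Section \ref{sec:lower} presents the lower bound, and Section \ref{sec:upper} presents the efficient interval and three examples. Section \ref{sec:final} discusses limitations. All proofs are in the Appendix.

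\section{Setup, notation, and the inference problem}\label{sec:setup}

Consider an experiment on $N$ units, and list all their potential outcomes in a fixed vector $y\in\mathbb R^n$. With two treatments and no interference, $n=2N$. With an exposure mapping \cite{as}, there is one entry for each unit and exposure. The estimand is
\[
\tau=\ell^\top y/N
\]
for a known vector $\ell$. For the average treatment effect, $\ell$ equals $1$ on treated outcomes and $-1$ on control outcomes.

An assignment $Z$, drawn from a known design $d$, reveals the entries of $y$ in a set $S=S(Z)$. The data are $(Z,y_S)$, and procedures may also use independent random numbers. Let $W_i=1\{i\in S\}$, $\pi_i=\E_dW_i$, and $\pi_{ij}=\E_dW_iW_j$. We assume throughout that every $\pi_i$ is positive. The pairs in $\mathcal C=\{(i,j):\pi_{ij}=0\}$ are never observed together, and we call them \emph{conflicts}. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\len$ for Lebesgue measure.

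Fix $\alpha\in(0,1)$ and let $z_\alpha=\Phi^{-1}(1-\alpha/2)$. Let $\mathcal Y(M)=\{y:\sum_iy_i^4\le Mn\}$. Along a sequence of experiments, a confidence set $\CI$ is \emph{valid} if
\begin{equation}\label{eq:valid}
\liminf_{N\to\infty}\ \inf_{y\in\mathcal Y(M)}\PP_d(\tau\in\CI)\ge1-\alpha\qquad\text{for every }M.
\end{equation}

Neyman's construction takes the following form in this notation \cite{mdr,hms,kr}. A linear unbiased estimator is $a^\top y/N$, where the \emph{weights} $a=a(Z)$ vanish outside $S$ and satisfy $\E_da=\ell$. Its variance is $y^\top\Omega y/N^2$, with $\Omega=\Cov_d(a)$. On conflicts, $\Omega_{ij}=-\ell_i\ell_j$. To cancel these entries, take a matrix $Q$ in
\[
\mathcal Q=\{Q\succeq0:\ Q_{ij}=\ell_i\ell_j\text{ for all }(i,j)\in\mathcal C\},
\]
and put $B=\Omega+Q$. Then $B$ vanishes on $\mathcal C$, and
\begin{equation}\label{eq:Bhat}
\hat B(y)=\sum_{(i,j)\notin\mathcal C}B_{ij}\frac{W_iW_j}{\pi_{ij}}y_iy_j
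\quad\text{satisfies}\quad \E_d\hat B(y)=y^\top\Omega y+y^\top Qy .
\end{equation}
Hence $\hat B(y)/N^2$ is conservative. For example, with $\mathbf e_i$ the coordinate vectors, the bound of Aronow and Samii \cite{as} corresponds to
\begin{equation}\label{eq:AS}
Q^{\rm AS}=\sum_{(i,j)\in\mathcal C,\ i<j}(\ell_i\mathbf e_i+\ell_j\mathbf e_j)(\ell_i\mathbf e_i+\ell_j\mathbf e_j)^\top .
\end{equation}

\section{Formal problem and the variance program}\label{sec:formal}

No interval is shortest at every $y$, since an interval can be tailored to any one table. We therefore evaluate procedures at typical tables from a working model. Let $\PP_{\mu,K}$ denote the law under which $y\sim\mathcal N(\mu,K)$, independently of $Z$. The law of the data does not depend on the entries of $K$ in $\mathcal C$. We take $K$ positive definite. A singular model, such as one with constant effects, is covered whenever its entries in $\mathcal C$ can be changed to make it positive definite.

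The bound has two components. Let $K_S^+$ be the inverse of the submatrix $K_{SS}$, padded with zeros to size $n\times n$. Define
\[
\I=\E_dK_S^+,\qquad g=\I^{-1}\ell,\qquad J=g^\top K_S^+g .
\]
The matrix $\I$ is the Fisher information for $\mu$. The first component is the Cram\'er--Rao bound $\ell^\top\I^{-1}\ell=\E_dJ$. The second, for $t\ge0$, is
\begin{equation}\label{eq:m}
m_t=\min\left\{\ell^\top K'\ell:\
\begin{array}{l}K'\text{ is symmetric and equals }K\text{ outside }\mathcal C,\\
\text{the negative eigenvalues of }K'\text{ sum to at least }-t\end{array}\right\}.
\end{equation}
Thus $m_0$ is the smallest variance of $N\tau$ that is compatible with the observable covariances. For $t>0$, the value $m_t$ may be negative. Put
\begin{equation}\label{eq:V}
V_t=\ell^\top\I^{-1}\ell-m_t .
\end{equation}
Proposition \ref{prop:dual} shows that $V_t$ is also the value of a penalized choice among Neymanian procedures.

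\begin{proposition}\label{prop:dual}
For every design and every $t\ge0$,
\begin{equation}\label{eq:dual}
V_t=\min_{a,\ Q\in\mathcal Q}\ \big\{\tr[(\Omega+Q)K]+t\|Q\|\big\}.
\end{equation}
The minimum is attained by the weights $a^*=K_S^+g$ and by any $Q\in\mathcal Q$ that minimizes $\tr(QK)+t\|Q\|$.
\end{proposition}

The choice of weights and the choice of $Q$ separate, and the latter is a semidefinite program. At $t=0$, the solution cannot be improved in expectation by leaving the linear--quadratic class.

\begin{theorem}\label{thm:finite}
Let $d$ be any design. Let $\hat\tau$ and $\hat V$ be any functions of the data such that $\E_d\hat\tau=\tau$ and $\E_d\hat V\ge\Var_d(\hat\tau)$ for all $y$. If $\hat\tau^2$ and $\hat V$ are integrable under $\PP_{\mu,K}$, then
\[
\E_{\mu,K}\hat V\ge V_0/N^2 .
\]
Equality holds for $\hat\tau=\{\ell^\top\mu+a^{*\top}(y-\mu)\}/N$ and $\hat V=\hat B(y-\mu)/N^2$, with $Q$ optimal at $t=0$.
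\end{theorem}

A small expectation does not make a variance estimator useful for inference, because the estimator may fail to concentrate. We will see that the relevant quantity for confidence intervals is instead
\begin{equation}\label{eq:vstar}
v^*=v^*(K)=\lim_{t\to\infty}\ \limsup_{N\to\infty}\ V_t/N .
\end{equation}
The outer limit exists because $V_t$ is nondecreasing in $t$. We call $v^*$ the \emph{efficiency bound}.

\section{The lower bound}\label{sec:lower}

\subsection{Motivating idea}

Consider a Bernoulli experiment with treatment probability $1/2$ and no interference. Let all potential outcomes be independent and standard normal. We change this population in two steps.

First, set $Y_i(1)=Y_i(0)$ for every unit. This alters only unobservable covariances, so the law of the data stays the same. Second, add $\tau/2$ to all treated outcomes and subtract it from all control outcomes, where $\tau\sim\mathcal N(0,c/N)$. The law of the data now changes, but by a Kullback--Leibler divergence that is bounded in $N$. An interval that is short with probability tending to one in the original population must also be short in the new one.

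In the new population, the posterior variance of $\tau$ is $4c/\{(4+c)N\}$. A valid interval covers on average over any population, so it cannot be shorter than the posterior interval. Letting $c\to\infty$ gives Neyman's variance $4/N$.

In general, the second step may add any positive semidefinite matrix of bounded trace to the covariance. Such a matrix can also remove negative eigenvalues created in the first step. This is the reason for the parameter $t$ in Equation \ref{eq:m}.

\subsection{General formulation and properties}

The asymptotic part of the lower bound uses the following conditions.

\begin{assumption}[Boundedness]\label{a:bounded}
The entries of $\mu$ are bounded uniformly in $N$. There is a constant $D$ such that $N\le n\le DN$, $|\ell_i|\le D$, $\pi_i\ge1/D$, each index conflicts with at most $D$ others, and the eigenvalues of $K$ lie in $[1/D,D]$.
\end{assumption}

Under Assumption \ref{a:bounded}, inserting $Q^{\rm AS}$ in Equation \ref{eq:dual} shows that $v^*$ is finite.

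\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}
\item[(a)] Let $d$ be any design, $t\ge0$, and $\eta>0$. Let $K'$ attain $m_t$, and put $h=g-K'\ell$. There is a matrix $K^*\succeq0$ with two properties. The divergence of the law of the data under $\PP_{\mu,K^*}$ from its law under $\PP_{\mu,K}$ is at most
\[
(t+|h|^2/\eta)\big/\{2\lambda_{\min}(K)\}.
\]
Under $\PP_{\mu,K^*}$, the conditional law of $N\tau$ given the data is normal, with variance at least $V_t-\eta-(J-\E_dJ)$.
\item[(b)] Suppose Assumption \ref{a:bounded} holds and $J-\E_dJ=o_P(N)$. If $\CI$ is any valid confidence set and $\PP_{\mu,K}\{\len(\CI)\le2L/\sqrt N\}\to1$, then $L\ge z_\alpha\sqrt{v^*}$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:lower} places no restriction on the form of the confidence set. It applies to inverted randomization tests, bootstrap intervals, and intervals centered at biased or nonlinear estimators. By part (a), every estimator has mean squared error at least $(V_t-\eta)/N^2$ under $\PP_{\mu,K^*}$. So a variance that looks conservative at $K$ is unavoidable at a population that the data cannot reliably rule out. The condition on $J$ in part (b) holds for all the designs of the next section, by Lemma \ref{lem:weights}.

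\section{The efficient interval}\label{sec:upper}

\subsection{Basic formulation and properties}

To attain the bound, we need a normal approximation and a variance estimator that concentrates. Both follow from locality.

\begin{assumption}[Locality]\label{a:local}
\leavevmode
\begin{enumerate}
\item[(a)] There is a graph on $\{1,\dots,n\}$ of degree at most $D$ such that disjoint collections of the $W_i$ with no edge between them are independent. Outside $\mathcal C$, $\pi_{ij}\ge1/D$.
\item[(b)] For every $\delta>0$, there is a constant $D_\delta$ such that $\|K-\tilde K\|\le\delta$ for some symmetric $\tilde K$ with at most $D_\delta$ nonzero entries per row.
\item[(c)] The mean is $\mu=X\gamma$ for an unknown fixed $\gamma$. The known matrix $X$ has a fixed number of columns, bounded entries, and $\lambda_{\min}(X^\top X)\ge n/D$.
\end{enumerate}
\end{assumption}

Parts (b) and (c) concern only the working model. The columns of $X$ would typically be exposure indicators and their products with covariates.

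Fix $\epsilon>0$. The interval is built in three steps.
\begin{enumerate}
\item Estimate $\gamma$ by $\hat\gamma=(X^\top X)^{-1}X^\top\hat y$, where $\hat y_i=W_iy_i/\pi_i$.
\item Replace $a^*$ by nearby unbiased weights $a$, each depending on a bounded number of the $W_i$ (Lemma \ref{lem:weights}).
\item Solve the program for $Q$ with a slowly increasing $t$, and trim the rows of the solution that have very large diagonal entries (Lemma \ref{lem:slack}).
\end{enumerate}
With $\hat B$ as in Equation \ref{eq:Bhat}, report $\hat\tau\pm z_\alpha\hat s/\sqrt N$, where
\begin{equation}\label{eq:interval}
\hat\tau=\frac{\ell^\top X\hat\gamma+a^\top(y-X\hat\gamma)}N,\qquad
\hat s^2=\frac{\max\{\hat B(y-X\hat\gamma),0\}}N+\epsilon .
\end{equation}

The length of this interval does not rely on normality. Call a sequence of laws for $y$ with mean $\mu$ and covariance $K$ a \emph{regular population} if, for some constant $C$, we have $\E y_i^4\le C$ for all $i$ and
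\[
\Var\{(y-\mu)^\top A(y-\mu)\}\le C\tr A^2\quad\text{for all symmetric }A.
\]
Under Assumption \ref{a:bounded}, the Gaussian population is regular.

\begin{theorem}\label{thm:upper}
Under Assumptions \ref{a:bounded} and \ref{a:local}, for every $\epsilon>0$, the weights $a$ and the matrix $Q$ can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] The interval in Equation \ref{eq:interval} is valid in the sense of Equation \ref{eq:valid}.
\item[(b)] For every $\gamma$ and every regular population with mean $X\gamma$ and covariance $K$, we have $\hat s^2\le v^*+2\epsilon+o_P(1)$.
\end{enumerate}
\end{theorem}

Part (a) holds for fixed tables of potential outcomes, whether or not they resemble the working model. The proof shows that $\hat s^2$ is ratio-consistent for an upper bound on the asymptotic variance, uniformly over $\mathcal Y(M)$.

\subsection{Extension to an unknown covariance}

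The investigator need not commit to one $K$. Call a family $\{K_\theta\}$ of covariance sequences \emph{separable} if it has a countable subfamily that approximates each member arbitrarily well in operator norm, uniformly in $N$. For example, this holds if $\theta$ ranges over a subset of a Euclidean space and $\theta\mapsto K_\theta$ is continuous uniformly in $N$.

\begin{theorem}\label{thm:adapt}
Let $\{K_\theta\}$ be a separable family, and suppose Assumptions \ref{a:bounded} and \ref{a:local} hold for each member. There is a single valid interval, selected from intervals of the form \ref{eq:interval} using the data and independent random numbers, such that
\[
\len(\CI)\le2z_\alpha\sqrt{v^*(K_\theta)/N}+o_P(N^{-1/2})
\]
for every $\theta$, every $\gamma$, and every regular population with mean $X\gamma$ and covariance $K_\theta$.
\end{theorem}

Theorems \ref{thm:lower} and \ref{thm:adapt} together form our main result. The length $2z_\alpha\sqrt{v^*/N}$ is attained at all regular populations with the given moments, and no valid procedure improves on it at the Gaussian one.

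\subsection{Examples}

Proposition \ref{prop:examples} evaluates the bound in three settings. The first two have no interference, and $\tau$ is the average treatment effect.

\begin{proposition}\label{prop:examples}
\leavevmode
\begin{enumerate}
\item[(a)] Consider a Bernoulli or completely randomized design with treatment probability $\pi$. Let the units be independent, with outcome variances $\sigma_1^2,\sigma_0^2>0$. Then Theorem \ref{thm:lower}(b) applies, and
\[
v^*=\frac{\sigma_1^2}{\pi}+\frac{\sigma_0^2}{1-\pi}-(\sigma_1-\sigma_0)^2 .
\]
\item[(b)] Consider a Bernoulli design with $\pi=1/2$. Let the effects be constant, and let the control outcomes have covariance $\Sigma$, with eigenvalues bounded away from zero and infinity. Then
\[
v^*=\limsup_{N\to\infty}\frac4N\sum_{i=1}^N\frac1{(\Sigma^{-1})_{ii}} .
\]
\item[(c)] Let the units be the edges of a simple $r$-regular graph, $r\ge3$. Treat each vertex independently with probability $1/2$. Each edge has four potential outcomes, one for each assignment of its endpoints, and $\tau$ compares both treated with both untreated. Let the edges be independent, with unit outcome variances. Then $V_0=8N$ and $v^*\le12$. Along connected Ramanujan graphs whose girth tends to infinity,
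\[
v^*=8+4\,\frac{r-2\sqrt{r-1}}{r+2\sqrt{r-1}} .
\]
\end{enumerate}
\end{proposition}

The value in (a) is the Cauchy--Schwarz refinement of Neyman's bound (see \cite{agl}), and it equals the usual bound when $\sigma_1=\sigma_0$. In the classical setting, then, no procedure improves on Neyman's analysis at Gaussian populations.

In (b), the quantity $1/(\Sigma^{-1})_{ii}$ is the variance of one outcome given all the others. The Horvitz--Thompson estimator with known means has the marginal variance $\Sigma_{ii}$ in its place. The ratio can be arbitrarily large, so optimizing the variance estimator alone does not give efficiency.

In (c), Ramanujan means that the second largest adjacency eigenvalue is at most $2\sqrt{r-1}$. Such graphs of growing girth exist for infinitely many $r$ \cite{lps}. When treatment has no effect and $\mu=0$, the Horvitz--Thompson estimator has average variance $8/N$. This is also the optimum in Theorem \ref{thm:finite}, where it is attained by $\hat V=\hat\tau^2$, an estimator that is useless for inference \cite{kr}. No valid interval attains the constant $8$ on these graphs. On the other hand, the unavoidable inflation of the variance is at most one half, whereas the Aronow--Samii bound gives the constant $4r+4$. For $r=6$, the three constants are $8$, about $8.58$, and $28$.

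\section{Final thoughts}\label{sec:final}

We have identified the shortest valid design-based confidence interval for a broad class of experiments, and shown that it has Neyman's form. The bound separates what is lost to unobservable products of potential outcomes from what is lost to a poor choice of estimator. It also explains the role of the operator norm in choosing a variance bound: the penalty that makes the variance estimator concentrate is dual to the perturbations that the data cannot detect.

The results have limits. The finite-sample statements hold for every design, but we prove attainment only under bounded dependence. Rerandomization and networks of growing degree are not covered. Efficiency is relative to the first two moments of the population, and at non-Gaussian populations a procedure that uses the outcome distributions may be shorter. Finally, our tuning parameters are only required to grow slowly, and the estimator $\hat B$ can be negative in small samples before truncation. Explicit tuning rules, and a bound that accounts for the full outcome distribution under interference, remain open.

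\begin{thebibliography}{99}\small
\bibitem{neyman} J. Neyman. On the application of probability theory to agricultural experiments (1923). Translated in \emph{Statistical Science}, 5:465--472, 1990.
\bibitem{ci} A. Chattopadhyay and G. W. Imbens. Neymanian inference in randomized experiments. \emph{Journal of Causal Inference}, 14(1), 2026. arXiv:2409.12498.
\bibitem{hms} C. Harshaw, J. A. Middleton and F. S\"avje. Optimized variance estimation under interference and complex experimental designs. arXiv:2112.01709.
\bibitem{kr} S. Klosin and J. Roth. Simple standard errors for complicated (quasi-)experimental designs. arXiv:2610.12674, 2026.
\bibitem{as} P. M. Aronow and C. Samii. Estimating average causal effects under general interference, with application to a social network experiment. \emph{Annals of Applied Statistics}, 11:1912--1947, 2017.
\bibitem{mdr} R. Mukerjee, T. Dasgupta and D. B. Rubin. Using standard tools from finite population sampling to improve causal inference for complex experiments. \emph{Journal of the American Statistical Association}, 113:868--881, 2018.
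\bibitem{pw} B. Park and S. Wager. Neyman jackknife: design-based variance estimation for causal inference under interference. arXiv:2604.24017, 2026.
\bibitem{gj} V. P. Godambe and V. M. Joshi. Admissibility and Bayes estimation in sampling finite populations, I. \emph{Annals of Mathematical Statistics}, 36:1707--1722, 1965.
\bibitem{sa} D. L. Sussman and E. M. Airoldi. Elements of estimation theory for causal effects in the presence of network interference. arXiv:1702.03578, 2017.
\bibitem{sandoval} R. J. Sandoval, S. Balakrishnan, A. Feller, M. I. Jordan and I. Waudby-Smith. On nonasymptotic confidence intervals for treatment effects in randomized experiments. arXiv:2601.11744, 2026.
\bibitem{ka} V. Karwa and E. M. Airoldi. Minimax designs and estimators for causal inference under network interference. arXiv:2611.08560, 2026.
\bibitem{agl} P. M. Aronow, D. P. Green and D. K. K. Lee. Sharp bounds on the variance in randomized experiments. \emph{Annals of Statistics}, 42:850--871, 2014.
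\bibitem{brennan} J. Brennan, S. Lahaie, A. Javanmard, N. Doudchenko and J. Pouget-Abadie. Integer programming for generalized causal bootstrap designs. \emph{ICML}, 2025. arXiv:2410.21464.
\bibitem{vdv} A. W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.
\bibitem{lps} A. Lubotzky, R. Phillips and P. Sarnak. Ramanujan graphs. \emph{Combinatorica}, 8:261--277, 1988.
\bibitem{ross} N. Ross. Fundamentals of Stein's method. \emph{Probability Surveys}, 8:210--293, 2011.
\bibitem{kesten} H. Kesten. Symmetric random walks on groups. \emph{Transactions of the American Mathematical Society}, 92:336--354, 1959.
\end{thebibliography}

\appendix
\section*{Appendix}

\section{Additional theoretical results}

This section assumes Assumptions \ref{a:bounded} and \ref{a:local}. ``Bounded'' means bounded uniformly in $N$, and a matrix is \emph{sparse} if it has a bounded number of nonzero entries in each row and column. Since $K_S^+\succeq\operatorname{diag}(W)/D$, the eigenvalues of $\I$ lie in $[D^{-2},D]$; this uses only Assumption \ref{a:bounded}. We repeatedly use the following fact. If each of the variables $U_k$ is correlated with a bounded number of the others, then $\Var(\sum_kU_k)\le C\sum_k\Var(U_k)$.

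\subsection{Local weights}

\begin{lemma}\label{lem:weights}
For every $\epsilon>0$, there are unbiased weights $a$ such that the $a_i$ are bounded, have a dependency graph of bounded degree, and satisfy
\[
\E_d\,a^\top Ka\le\ell^\top\I^{-1}\ell+\epsilon N .
\]
Moreover, $J-\E_dJ=o_P(N)$.
\end{lemma}

\begin{proof}
Let $\delta$ be small, and let $C$ denote constants that do not depend on $\delta$. Take $\tilde K$ from Assumption \ref{a:local}(b). Let $p$ be a polynomial within $\delta$ of $1/x$ on $[1/(2D^2),2D]$. Let $R_S$ be $p(\tilde K_{SS})$, padded with zeros, and let $\bar R=\E_dR_S$. Then
\[
\|R_S-K_S^+\|\le C\delta,\qquad\|\bar R-\I\|\le C\delta .
\]
Row $i$ of $R_S$ involves only the indices within distance $\deg p$ of $i$ in the graph of nonzero entries of $\tilde K$. In particular, $\bar R$ is sparse. Hence $\tilde g=p(\bar R)\ell$ has bounded entries, and $|\tilde g-g|\le C\delta\sqrt N$. Define
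\[
a_i=(R_S\tilde g)_i+\frac{W_i}{\pi_i}(\ell-\bar R\tilde g)_i .
\]
These weights vanish outside $S$, have mean $\ell$, and are bounded. Each depends on a bounded number of the $W_j$, and each $W_j$ enters a bounded number of them. So they have a dependency graph of bounded degree.

For every $S$, we have $|a-a^*|\le C\delta\sqrt N$ and $|a^*|\le C\sqrt N$. Since $\E_d\,a^{*\top}Ka^*=\ell^\top\I^{-1}\ell$, the first claim follows by taking $\delta$ small. For the second, $J=g^\top a^*$ is within $C\delta N$ of $\tilde g^\top a$, whose variance is $O(N)$. As $\delta$ is arbitrary, $J-\E_dJ=o_P(N)$.
\end{proof}

For these weights, $\Omega$ is sparse with bounded entries.

\subsection{A well-behaved variance bound}

\begin{lemma}\label{lem:slack}
For every $\epsilon>0$, there is $Q\in\mathcal Q$ with bounded diagonal and $\|Q\|=o(N)$ such that
\begin{equation}\label{eq:slack}
\limsup_{N\to\infty}\ \{\ell^\top\I^{-1}\ell-\ell^\top K\ell+\tr(QK)\}/N\le v^*+\epsilon .
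\end{equation}
\end{lemma}

\begin{proof}
For each fixed $t$, $\limsup V_t/N\le v^*$. We can therefore choose $t_N\to\infty$ slowly enough that $\limsup V_{t_N}/N\le v^*$. Let $Q_0$ be optimal at $t_N$. By Proposition \ref{prop:dual}, it satisfies Equation \ref{eq:slack} with $\epsilon=0$, and $\tr(Q_0K)+t_N\|Q_0\|\le CN$. Hence $\tr Q_0\le CN$ and $\|Q_0\|=o(N)$. It remains to bound the diagonal entries $q_i$ of $Q_0$.

Fix $\delta>0$, the corresponding $\tilde K$, and an integer $L\ge2$. For some $k\in\{0,\dots,L-1\}$, the $q_i$ lying in $(L^k,L^{k+1}]$ sum to at most $CN/L$. Let $U=\{i:q_i>L^{k+1}\}$, so that $\#U\le CN/L^{k+1}$. Let $\partial U$ be the set of indices outside $U$ that are joined to $U$ by a nonzero entry of $\tilde K$. Then
\[
\sum_{i\in\partial U}q_i\le CN/L+D_\delta(\#U)L^k\le C(1+D_\delta)N/L .
\]
Write $Q_0=FF^\top$ and $F=F_1+F_2$, where $F_2$ keeps the rows in $U$ and $F_1$ keeps the rest. Replacing $K$ by $\tilde K$ and applying the Cauchy--Schwarz inequality gives
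\[
|\tr(F_1^\top KF_2)|\le CN\big\{\delta+\sqrt{(1+D_\delta)/L}\big\}.
\]
Also, $\tr(F_1^\top KF_1)\le\tr(Q_0K)+2|\tr(F_1^\top KF_2)|$.

Let $Q$ be $F_1F_1^\top$ plus those terms of Equation \ref{eq:AS} for which $i$ or $j$ lies in $U$. Then $Q\in\mathcal Q$, its diagonal is at most $L^L+C$, and $\|Q\|\le\|Q_0\|+C$. The added terms contribute at most $C\,\#U\le CN/L$ to $\tr(QK)$. Taking $\delta$ small and then $L$ large proves the lemma.
\end{proof}

\subsection{Concentration of the variance estimator}

\begin{lemma}\label{lem:conc}
Let $a$ and $Q$ be as in Lemmas \ref{lem:weights} and \ref{lem:slack}. For every $M$, uniformly over $e\in\mathcal Y(M)$,
\[
\Var_d\hat B(e)=o(N)\,(N+e^\top Qe).
\]
\end{lemma}

\begin{proof}
Call $(i,j)$ \emph{near} if $i=j$, or $\Omega_{ij}\ne0$, or $(i,j)$ is an edge of the dependency graph of the $W_i$. Call it \emph{far} otherwise. Each index is in a bounded number of near pairs, and the entries of $B$ are bounded. So the near terms of $\hat B(e)$ have total variance at most $C\sum_ie_i^4=O(N)$.

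For far pairs, $\pi_{ij}=\pi_i\pi_j$ and $B_{ij}=Q_{ij}$. Let $Q^f$ be $Q$ with its near entries set to zero, and let $\xi_i=W_i/\pi_i-1$. The far terms, minus their mean, equal
\begin{equation}\label{eq:far}
2\sum_i\xi_ie_i(Q^fe)_i+\sum_{i,j}Q^f_{ij}e_ie_j\xi_i\xi_j .
\end{equation}
Put $b=e^\top Qe$. Since $Q\succeq0$, we have $(Qe)_i^2\le Q_{ii}b\le Cb$ and $|Qe|^2\le\|Q\|b$. The matrix $Q-Q^f$ is sparse with bounded entries. The variance of the first sum in Equation \ref{eq:far} is therefore at most
\[
C\sum_ie_i^2(Qe)_i^2+CN\le C\Big(\sum_ie_i^4\Big)^{1/2}\Big(\sum_i(Qe)_i^4\Big)^{1/2}+CN\le Cb\sqrt{N\|Q\|}+CN .
\]

For far pairs $(i,j)$ and $(k,l)$, the expectation $\E_d\,\xi_i\xi_j\xi_k\xi_l$ vanishes unless each of $k$ and $l$ is near $i$ or $j$. So each term of the second sum is correlated with a bounded number of others. Its variance is at most
\[
C\sum_{i,j}Q_{ij}^2e_i^2e_j^2\le C\sum_ie_i^4(Q^2)_{ii}\le C\|Q\|\sum_ie_i^4Q_{ii}\le CN\|Q\| .
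\]
The lemma follows because $\|Q\|=o(N)$.
\end{proof}

\section{Proofs of propositions and theorems}

\subsection{Proof of Proposition \ref{prop:dual}}

The eigenvalue condition in Equation \ref{eq:m} holds if and only if $K'+\Delta\succeq0$ for some $\Delta\succeq0$ with $\tr\Delta\le t$. In one direction, take $\Delta$ to be the negative part of $K'$. In the other, take the trace of $K'+\Delta$ against the projection onto the negative eigenspace of $K'$.

Write $K'=K+G$, where $G$ is symmetric and supported on $\mathcal C$. The diagonal of $G$ is zero, so a feasible matrix $K+G+\Delta$ has diagonal at most $\|K\|+t$. It follows that
\begin{equation}\label{eq:G}
|G_{ij}|\le2(\|K\|+t),
\end{equation}
and the minimum $m_t$ is attained. The constraint $K+G+\Delta\succeq0$ holds strictly at $G=\Delta=0$. By Slater's theorem, strong duality holds and the dual optimum is attained. For a multiplier $Q\succeq0$, the Lagrangian is
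\[
\ell^\top(K+G)\ell-\tr\{Q(K+G+\Delta)\}.
\]
Its infimum over $G$ is $-\infty$ unless $Q\in\mathcal Q$. Also, the supremum of $\tr(Q\Delta)$ over $\Delta$ is $t\|Q\|$. Therefore
\begin{equation}\label{eq:mdual}
m_t=\ell^\top K\ell-\min_{Q\in\mathcal Q}\{\tr(QK)+t\|Q\|\}.
\end{equation}

Next, for every vector $a$ that vanishes outside $S$, completing the square gives
\begin{equation}\label{eq:square}
a^\top Ka\ge2a^\top g-J,
\end{equation}
with equality at $a^*$. Moreover, $\E_da^*=\I g=\ell$. Taking expectations, all unbiased weights satisfy
\[
\tr(\Omega K)=\E_d\,a^\top Ka-\ell^\top K\ell\ge\ell^\top\I^{-1}\ell-\ell^\top K\ell,
\]
with equality for $a^*$. Combining this with Equation \ref{eq:mdual} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:finite}}

Let $\hat T=N\hat\tau-\ell^\top\mu$. By unbiasedness and conservativeness, for every $y$,
\[
N^2\,\E_d\hat V\ge\E_d\hat T^2-\{\ell^\top(y-\mu)\}^2 .
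\]
Let $K'\succeq0$ attain $m_0$, and average this inequality over $y\sim\mathcal N(\mu,K')$. The data have the same law under $K'$ as under $K$, so
\[
N^2\,\E_{\mu,K}\hat V\ge\E_{\mu,K}\hat T^2-m_0 .
\]

Let $R=g^\top K_S^+(y-\mu)$. The likelihood ratio of the data under $\PP_{\mu+ug,K}$ against $\PP_{\mu,K}$ is $\exp(uR-u^2J/2)$. Unbiasedness gives
\[
\E_{\mu,K}\{\hat T\exp(uR-u^2J/2)\}=u\,\ell^\top g .
\]
We may differentiate at $u=0$, since $\hat T$ is square integrable, $J$ takes finitely many values, and $R$ is $\mathcal N(0,J)$ given $Z$. This gives $\E_{\mu,K}\hat TR=\ell^\top g$. Also $\E_{\mu,K}R^2=\ell^\top g$. By the Cauchy--Schwarz inequality, $\E_{\mu,K}\hat T^2\ge\ell^\top g=\ell^\top\I^{-1}\ell$, which proves the bound.

For the stated pair, $N^2\,\E_{\mu,K}\hat V=\tr(BK)$, and this equals $V_0$ by Proposition \ref{prop:dual}. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

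\emph{Part (a).} Let $\Delta$ be the negative part of $K'$, and set
\[
K^*=K'+\Delta+hh^\top/\eta\succeq0 .
\]
No observable set $S$ contains a conflict, so $K'_{SS}=K_{SS}$. Hence $K^*_{SS}=K_{SS}+H_{SS}$, where $H=\Delta+hh^\top/\eta\succeq0$. Given $Z$, the divergence between the two laws of $y_S$ is
\[
\tfrac12\big\{\tr(K_{SS}^{-1}H_{SS})-\log\det(I+K_{SS}^{-1}H_{SS})\big\}\le\frac{\tr H}{2\lambda_{\min}(K)} .
\]
Averaging over $Z$ gives the first property.

Under $\PP_{\mu,K^*}$, the conditional law of $\ell^\top y$ given the data is normal with variance
\[
\rho^2=\min_a\,(a-\ell)^\top K^*(a-\ell),
\]
where the minimum is over all vectors $a$ that vanish outside $S$. Fix such an $a$, and put $x=a-\ell$. We have $a^\top K'a=a^\top Ka$ and $\ell^\top K'\ell=m_t$. By Equation \ref{eq:square},
\begin{align*}
x^\top K'x&=a^\top Ka-2a^\top K'\ell+m_t\\
&\ge2a^\top h-J+m_t
=2x^\top h+2\ell^\top g-J-m_t .
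\end{align*}
Since $\Delta\succeq0$ and $2x^\top h+(x^\top h)^2/\eta\ge-\eta$, it follows that
\[
\rho^2\ge2\ell^\top g-J-m_t-\eta=V_t-\eta-(J-\E_dJ).
\]

\emph{Part (b).} Fix $t$, let $v_t=\limsup V_t/N$, and pass to a subsequence along which $V_t/N\to v_t$. We may assume that $v_t>0$. Fix $0<\epsilon<v_t/2$, and apply part (a) with $\eta=\epsilon N$. Write $\PP^*=\PP_{\mu,K^*}$.

By Equation \ref{eq:G} and Assumption \ref{a:bounded}, $\|K'\|$ is bounded, so $|h|^2=O(N)$. Thus both $\|K^*\|$ and the divergence in part (a) are bounded. Let $\kappa$ bound the divergence. By data processing, every event $A$ determined by the data satisfies
\[
\PP^*(A)\le\frac{\kappa+\log2}{\log\{1/\PP_{\mu,K}(A)\}} .
\]
Therefore $\PP^*\{\len(\CI)\le2L/\sqrt N\}\to1$.

The coordinates of $y$ have bounded fourth moments under $\PP^*$, so $\PP^*\{y\notin\mathcal Y(M)\}\le C/M$. Averaging Equation \ref{eq:valid} over $y$ and letting $M\to\infty$ gives
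\[
\liminf\PP^*(\tau\in\CI)\ge1-\alpha .
\]
On the other hand, $\rho^2\ge(v_t-2\epsilon)N$ with probability tending to one. Among sets of a given measure, a normal law gives the most mass to the interval centered at its mean. Hence
\[
\limsup\PP^*(\tau\in\CI)\le2\Phi\big(L/\sqrt{v_t-2\epsilon}\big)-1 .
\]
It follows that $L\ge z_\alpha\sqrt{v_t-2\epsilon}$. Let $\epsilon\to0$ and then $t\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:upper}}

Take $a$ and $Q$ from Lemmas \ref{lem:weights} and \ref{lem:slack}, each with $\epsilon/2$. Then
\begin{equation}\label{eq:Bprops}
B\succeq0,\qquad\|B\|=o(N),\qquad\tr B=O(N),\qquad\limsup\tr(BK)/N\le v^*+\epsilon .
\end{equation}

\emph{Step 1: the point estimator.} Fix $M$. In Steps 1 to 3, all remainders are uniform over $y\in\mathcal Y(M)$. Let $\gamma_y=(X^\top X)^{-1}X^\top y$ and $e=y-X\gamma_y$. Then $\gamma_y$ is bounded, so $e\in\mathcal Y(M')$ for some $M'$. Local dependence gives $\hat\gamma-\gamma_y=O_P(N^{-1/2})$ and $X^\top(a-\ell)=O_P(N^{1/2})$. Therefore
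\begin{equation}\label{eq:lin}
N(\hat\tau-\tau)=(a-\ell)^\top(y-X\hat\gamma)=(a-\ell)^\top e+O_P(1).
\end{equation}

\emph{Step 2: the variance estimator.} Put $\beta=N+e^\top Be$. By Lemma \ref{lem:conc}, $\hat B(e)=e^\top Be+o_P(\beta)$. Let $\hat B(\cdot,\cdot)$ be the symmetric bilinear form associated with $\hat B$, and let $x,x'$ be columns of $X$. Since $x^\top Bx=o(N^2)$, the Cauchy--Schwarz inequality gives
\[
\E_d\hat B(x,e)=o(N\sqrt\beta),\qquad\E_d\hat B(x,x')=o(N^2).
\]
Apply Lemma \ref{lem:conc} to $e\pm x$ and to $x\pm x'$. By polarization, the standard deviations of these two statistics are $o(\sqrt{N\beta}+N^{3/2})$ and $o(N^{3/2})$, respectively. Now expand $\hat B\{e-X(\hat\gamma-\gamma_y)\}$ and use $\hat\gamma-\gamma_y=O_P(N^{-1/2})$. All terms other than $\hat B(e)$ are $o_P(\beta)$. Thus
\begin{equation}\label{eq:ratio}
\hat s^2/s^2\to1\text{ in probability},\qquad\text{where }s^2=e^\top Be/N+\epsilon .
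\end{equation}

\emph{Step 3: coverage.} Take any sequence $y\in\mathcal Y(M)$. Pass to a subsequence along which the bounded quantity $\sigma^2=e^\top\Omega e/N$ converges. We have $s^2\ge\sigma^2+\epsilon$. If $\sigma^2\to0$, then $\sqrt N(\hat\tau-\tau)\to0$ in probability, and the coverage tends to one.

Otherwise, we use the following normal approximation \cite[Section 3.2]{ross}. Let $U_i$ be centered variables, each independent of all those outside a neighborhood of size at most $D'$, and let $\omega^2=\Var(\sum_iU_i)$. Then the Wasserstein distance from $\sum_iU_i/\omega$ to $\mathcal N(0,1)$ is at most
\[
D'^2\,\omega^{-3}\sum_i\E|U_i|^3+3D'^{3/2}\,\omega^{-2}\Big(\sum_i\E U_i^4\Big)^{1/2}.
\]
For $U_i=(a_i-\ell_i)e_i$, this is $O(N^{-1/2})$. By Equation \ref{eq:lin}, $\sqrt N(\hat\tau-\tau)/\sigma$ is asymptotically standard normal. Equation \ref{eq:ratio} then gives limiting coverage at least $1-\alpha$. This proves (a).

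\emph{Step 4: length.} Let $y$ come from a regular population with mean $X\gamma$ and any covariance $K_1$ of bounded norm. Then $\sum_iy_i^4=O_P(n)$, so Equation \ref{eq:ratio} also holds under this population. Put $\varepsilon=y-X\gamma$. Since $\tr B^2\le\|B\|\tr B=o(N^2)$, regularity gives
\[
\varepsilon^\top B\varepsilon=\tr(BK_1)+o_P(N).
\]
Also $|e-\varepsilon|=|X(\gamma_y-\gamma)|=O_P(1)$, so $|B^{1/2}(e-\varepsilon)|^2=o_P(N)$. Consequently,
\begin{equation}\label{eq:length}
\hat s^2=\tr(BK_1)/N+\epsilon+o_P(1).
\end{equation}
Taking $K_1=K$ and using Equation \ref{eq:Bprops} proves (b). \qed

\subsection{Proof of Theorem \ref{thm:adapt}}

Apply Theorem \ref{thm:upper} to each member of the countable subfamily and each $\epsilon\in\{1,1/2,1/3,\dots\}$. Enumerate the resulting procedures as $(\hat\tau_k,\hat s_k)$, $k\ge1$.

\emph{Step 1: some candidate is nearly efficient.} Fix $\theta$ and $\delta\in(0,1)$. The countable subfamily contains a sequence $K_0$ with
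\[
(1-\delta)K_\theta\preceq K_0\preceq(1+\delta)K_\theta .
\]
By Equation \ref{eq:dual}, $v^*(K_0)\le(1+\delta)v^*(K_\theta)$. Also $\tr(BK_\theta)\le\tr(BK_0)/(1-\delta)$ for every $B\succeq0$. By Equations \ref{eq:Bprops} and \ref{eq:length}, for every $\delta'>0$ there is therefore an index $k$ such that
\begin{equation}\label{eq:cand}
\hat s_k^2\le v^*(K_\theta)+\delta'+o_P(1)
\end{equation}
under every regular population with mean $X\gamma$ and covariance $K_\theta$.

\emph{Step 2: selection preserves validity.} Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$, independently of the data. For an integer $R$, let $\CI^R$ be the interval whose index minimizes $\hat s_k^2+U_k/R$ over $k\le R$.

Take any sequence $y\in\mathcal Y(M)$. Pass to a subsequence along which each $s_k^2$ in Equation \ref{eq:ratio} has a limit $\bar s_k^2\in(0,\infty]$. If all $R$ limits are infinite, the coverage tends to one, because every $\sqrt N(\hat\tau_k-\tau)$ is $O_P(1)$. Otherwise, $\bar s_k^2+U_k/R$ has an almost surely unique minimizer, and this minimizer is selected with probability tending to one. It is independent of $Z$, and each candidate is valid. Hence $\CI^R$ is valid.

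\emph{Step 3: diagonalization.} Choose an increasing sequence $N_R$ such that, for all $N\ge N_R$, the coverage of $\CI^R$ on $\mathcal Y(R)$ is at least $1-\alpha-1/R$. For $N_R\le N<N_{R+1}$, use $\CI^R$. The resulting interval is valid. For each fixed $k$ and all large $N$, its selected value of $\hat s^2$ is at most $\hat s_k^2+1/R$, and $R\to\infty$. Equation \ref{eq:cand} completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:examples}}

\emph{Part (a).} The conflicts pair the two outcomes of a unit. The matrix $\I$ is diagonal, and
\[
\ell^\top\I^{-1}\ell=N\{\sigma_1^2/\pi+\sigma_0^2/(1-\pi)\}.
\]
The statistic $J$ is an affine function of the number of treated units, with bounded slope, so $J-\E_dJ=o_P(N)$. Setting the within-unit covariance to $\sigma_1\sigma_0$ gives $m_t\le N(\sigma_1-\sigma_0)^2$. For the reverse inequality, insert
\[
y^\top Qy=\sum_i\big\{\sqrt{\sigma_0/\sigma_1}\,Y_i(1)-\sqrt{\sigma_1/\sigma_0}\,Y_i(0)\big\}^2
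\]
in Equation \ref{eq:mdual}. This gives $m_t\ge N(\sigma_1-\sigma_0)^2-Ct$.

\emph{Part (b).} Let $\lambda=\lambda_{\min}(\Sigma)$. Lowering each within-unit covariance by $\lambda$ gives a positive definite $K$, with eigenvalues bounded away from zero and infinity, and does not change the law of the data. The original constant-effects covariance is feasible in Equation \ref{eq:m}, so $m_t\le0$. The choice $y^\top Qy=\sum_i\{Y_i(1)-Y_i(0)\}^2$ has $\tr(QK)=\ell^\top K\ell$ and $\|Q\|=2$, so $m_t\ge-2t$.

For distinct units $i$ and $j$, the corresponding $2\times2$ block of $\I$ has all entries equal to $(\Sigma^{-1})_{ij}/4$. The diagonal block is $(\Sigma^{-1})_{ii}/2$ times the identity. Therefore $g$ equals $\pm2/(\Sigma^{-1})_{ii}$ on the two outcomes of unit $i$, and $\ell^\top g=\sum_i4/(\Sigma^{-1})_{ii}$.

\emph{Part (c).} Within-edge covariances are unobservable, so we may take $K=I$. Every $\pi_i$ equals $1/4$, which gives $\ell^\top\I^{-1}\ell=8N$. Giving all four outcomes of each edge the same value shows that $m_0=0$, so $V_0=8N$.

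Let $A$ be the adjacency matrix of the line graph. The treated outcome of an edge $e$ conflicts with the control outcome of an edge $f$ exactly when $e=f$ or $A_{ef}=1$. The matrix $A+2I$ is the Gram matrix of the unsigned vertex--edge incidence matrix. So it is positive semidefinite, and its nonzero eigenvalues are $r$ plus eigenvalues of the graph. Put $u=r+2\sqrt{r-1}$. In the block matrices below, we display only the treated and control outcomes. On the two mixed exposures, $K'$ is the identity and $Q$ is zero.

For the lower bound on Ramanujan graphs, take
\[
K'=\begin{pmatrix}I&H\\H&I\end{pmatrix},\qquad H=\frac2u(A+2I)-I .
\]
All eigenvalues of $H$ lie in $[-1,1]$, except the eigenvalue $4r/u-1<3$ on the constant vector. So $K'$ is feasible for $t=2$, and $\ell^\top K'\ell=2N(2-4r/u)$. Hence $v^*\ge4+8r/u$, which is the stated value.

For the upper bounds, suppose that $P_+,P_-\succeq0$ have bounded norms, that $P_-$ has constant diagonal $w$, and that $P_+-P_-$ equals one on the diagonal and wherever $A_{ef}=1$. Then
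\[
Q=\begin{pmatrix}P_++P_-&P_--P_+\\P_--P_+&P_++P_-\end{pmatrix}
\]
belongs to $\mathcal Q$ and has trace $(2+4w)N$. Equation \ref{eq:mdual} gives $v^*\le8+4w$. The choice $P_+=A+2I$, $P_-=I$ shows that $v^*\le12$ on every graph.

For graphs of growing girth, we use the standard comparison with the infinite $r$-regular tree, whose spectral radius is $2\sqrt{r-1}$ \cite{kesten}. Let $\nu$ be the spectral measure of its line graph. The support of $\nu$ has maximum $u-2$. Its minimum is $-2$, where it has an atom because $r\ge3$. Choose nonnegative polynomials $p_\pm$ with $\int p_\pm\,d\nu=1$ such that $x_\pm=\int xp_\pm(x)\,d\nu(x)$ are arbitrarily close to $u-2$ and $-2$, respectively.

Once the girth is large enough, the diagonal and adjacent entries of $p_\pm(A)$ agree with those on the tree. By symmetry, the diagonal entries equal $1$ and the adjacent entries equal $x_\pm/(2r-2)$. The required conditions therefore hold for
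\[
P_+=(1+w)\,p_+(A),\qquad P_-=w\,p_-(A),\qquad w=\frac{2r-2-x_+}{x_+-x_-}.
\]
As $x_\pm$ approach their limits, $w\to(2r-u)/u$. This matches the lower bound.

Finally, $\tr Q^{\rm AS}=2N(2r-1)$, so the Aronow--Samii bound has the constant $8-2+2(2r-1)=4r+4$ quoted in the text. \qed

\end{document}
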